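\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}

\title{Coarse non-amenability in Hamming cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that a metric space with bounded
geometry can coarsely embed into a Hilbert space without having property A.
The space is a family of finite sets with the Hamming metric, so the embedding
is automatic. The rest comes from counting leaves and edges in forests.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the following theorem of Arzhantseva, Guentner
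and \v Spakula \cite{AGS}.

\begin{theorem}\label{thm:main}
There is a uniformly discrete metric space of bounded geometry that is coarsely
embeddable into a Hilbert space and fails property A.
\end{theorem}

Here \emph{uniformly discrete} means that the non-zero distances are bounded
away from $0$. \emph{Bounded geometry} means that, for each $R$, the closed
balls $B(x,R)$ have uniformly bounded cardinality. The other two notions are due
to Gromov \cite{Gromov} and Yu \cite{Yu}, respectively.

\begin{definition}\label{def:CE}
A map $f$ from a metric space $(X,d)$ to a Hilbert space is a \emph{coarse
embedding} if, along every sequence of pairs of points, $d(x_i,y_i)\to\infty$
holds exactly when $\|f(x_i)-f(y_i)\|\to\infty$.
\end{definition}

\begin{definition}\label{def:A}
A discrete metric space $(X,d)$ has \emph{property A} if, given
$R,\varepsilon>0$, one can find $S>0$ and finite sets
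$A_x\subseteq B(x,S)\times\N$, for $x\in X$, such that
\[
|A_x\bigtriangleup A_y|<\varepsilon\,|A_x\cap A_y|
\qquad\text{whenever } d(x,y)\leqslant R .
\]
\end{definition}

Yu \cite{Yu} showed that property A gives a coarse embedding, and that for
spaces of bounded geometry a coarse embedding gives the coarse Baum--Connes
conjecture. Nowak \cite{Nowak} showed that the disjoint union of the cubes
$\{0,1\}^n$ is embeddable and fails property A, but this space does not have
bounded geometry.

The example of \cite{AGS} comes from the free group $\F_2=\langle a,b\rangle$.
Put $\Gamma_0=\F_2$, and let $\Gamma_{n+1}$ be generated by the squares of the
elements of $\Gamma_n$. Let $X_n$ be the Cayley graph of $\F_2/\Gamma_n$, with
one edge from $g$ to $gs$ for each vertex $g$ and each $s\in\{a,b\}$. The
\emph{box space} $X=\bigsqcup_{n\geqslant0}X_n$ carries a metric $\rho$ which is
the path metric on each $X_n$ and satisfies $\rho(X_n,X_m)\to\infty$ as
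$n+m\to\infty$, $n\neq m$. Our argument also proves this more precise statement
from \cite{AGS}.

\begin{theorem}\label{thm:box}
The box space $(X,\rho)$ admits a coarse embedding into a Hilbert space and fails
property A.
\end{theorem}

Here is the idea. Given a $4$-regular graph $G$, we consider the family
$\widehat G$ of all sets of edges that satisfy a certain parity condition. It is
a subset of a Hamming cube, and we keep the metric of the cube. The difference of
two nearby members of $\widehat G$ is a forest, whose leaves are determined by
parity. It follows that small balls in $\widehat G$ are trees. This one fact
bounds the size of balls, rules out property A, and supplies a graph of larger
girth with which to repeat the construction.

The graphs are not new: for connected $G$, the graph $\widehat G$ is the
$\Z/2$-homology cover used in \cite{AGS}, and the Hamming metric is the wall
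metric of that paper. What changes is the proof. In \cite{AGS}, and in the later
treatments by Ostrovskii \cite{Ostrovskii} and Khukhro \cite{Khukhro}, the cover
is assembled from copies of a spanning tree. A second metric is then constructed
on it and compared with the path metric by studying the projection of a geodesic.
This is done by a four-case rerouting in \cite{AGS} and by Euler trails in
\cite{Ostrovskii}. In \cite[Proposition 1]{Khukhro}, which treats
$\Z/m$-homology covers, it is done with the boundary operator modulo $m$. That
argument, partly credited there to Gournay, is the closest precursor of our
Lemma~\ref{lem:closer}. All three papers quote further results, both to obtain
large girth and to exclude property A (\cite[Proposition 11.39]{Roe} or
\cite{Willett}). Our proof of Theorem~\ref{thm:main} needs no covering theory,
walls, geodesics or groups, and it quotes nothing.

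Two other ingredients have precedents. Describing an abelian cover by $1$-chains
is classical; see \cite{Sunada,Baez}. The count in Proposition~\ref{prop:notA} is
a version of the known fact that large girth obstructs property A, which is due to
Willett \cite{Willett} and has elementary proofs in \cite{BNSWW,CDV}.

Section~\ref{sec:graphs} defines $\widehat G$ and Section~\ref{sec:balls}
describes its balls. Both theorems are proved in Section~\ref{sec:results}.
Section~\ref{sec:context}, which the proofs do not use, relates the construction
to walls and to bi-Lipschitz embeddings.

\section{Constructing the graphs}\label{sec:graphs}

\subsection{Terminology}
Our graphs are finite, and each edge has two distinct ends. Parallel edges are
allowed, and a pair of them counts as a cycle of length $2$. A \emph{forest} is a
graph without cycles, and a \emph{leaf} is a vertex of degree one. A forest has no
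more edges than vertices. If it has an edge, then it has at least two leaves,
namely the ends of a longest path.

We write $x+y$ for the symmetric difference of finite sets, and identify a
one-element set with its element. The \emph{Hamming metric} is $d(x,y)=|x+y|$.
All radii are integers.

\subsection{Sets of edges}
Let $G=(V,E)$ be a $4$-regular graph with a base vertex $o$. For $x\subseteq E$,
let $\partial x$ be the set of vertices that meet an odd number of edges of $x$.
Then $\partial(x+y)=\partial x+\partial y$.

\begin{definition}
Put
\[
\widehat G=\{\,x\subseteq E \mid \partial x=o+v \text{ for some vertex } v\,\}.
\]
The vertex $v$ is determined by $x$, and we denote it by $p(x)$. We give
$\widehat G$ the Hamming metric. We also regard it as a graph, with base vertex
$\emptyset$, in which $x$ and $y$ are joined by one edge when $d(x,y)=1$.
\end{definition}

For example, the edges of a simple path from $o$ to $v$ form a set
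$x\in\widehat G$ with $p(x)=v$.

\begin{lemma}\label{lem:regular}
The neighbours of $x\in\widehat G$ are the sets $x+e$, where $e$ is an edge at
$p(x)$. In particular, $\widehat G$ is $4$-regular.
\end{lemma}

\begin{proof}
If $e$ has ends $u$ and $v$, then $o+\partial(x+e)=p(x)+u+v$. This is a single
vertex if and only if $p(x)\in\{u,v\}$.
\end{proof}

\section{Balls}\label{sec:balls}

In this section $k\geqslant 1$, and $G$ has no cycle of length at most $k$.

\begin{lemma}\label{lem:closer}
If $x,z\in\widehat G$ and $0<d(x,z)\leqslant k$, then exactly one neighbour of $x$
is closer to $z$ than $x$ is.
\end{lemma}

\begin{proof}
The set $x+z$ is non-empty and has at most $k$ edges, so it forms a forest with at
least two leaves. Every leaf belongs to $\partial(x+z)=p(x)+p(z)$. Hence $p(x)$ is
a leaf, that is, exactly one edge $e$ at $p(x)$ lies in $x+z$. Now apply
Lemma~\ref{lem:regular}: the neighbour $x+e$ is closer to $z$ precisely when
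$e\in x+z$.
\end{proof}

\begin{proposition}\label{prop:balls}
Let $z\in\widehat G$ and $R\leqslant k$.
\begin{itemize}
\item[(i)] The ball $B(z,R)$ consists of the vertices that can be reached from $z$
along at most $R$ edges. It has at most $5^R$ points.
\item[(ii)] The ball $B(z,R)$ contains no cycle of $\widehat G$.
\item[(iii)] The graph $\widehat G$ has no cycle of length at most $2k$.
\end{itemize}
\end{proposition}

\begin{proof}
Moving along an edge of $\widehat G$ changes the distance to $z$ by exactly $1$.

(i) A path of length at most $R$ from $z$ therefore stays in $B(z,R)$. Conversely,
repeated use of Lemma~\ref{lem:closer} leads from any $x\in B(z,R)$ to $z$ in
$d(x,z)$ steps. For the count, note that at each of $R$ steps one can stay put or
move to one of four neighbours.

(ii) On a cycle in $B(z,R)$, a vertex farthest from $z$ would have two neighbours
closer to $z$, contrary to Lemma~\ref{lem:closer}.

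(iii) Such a cycle would lie in the ball of radius $k$ about any of its vertices,
contrary to (ii).
\end{proof}

\section{Results}\label{sec:results}

\subsection{A family of finite sets}
Let $G_1$ be a square with each side doubled, based at any vertex, and let
$G_{n+1}=\widehat{G_n}$. By induction, using Lemma~\ref{lem:regular} and
Proposition~\ref{prop:balls}(iii), the graph $G_n$ is $4$-regular and has no cycle
of length at most $n$.

Let $E_n$ be the edge set of $G_n$ and let $P_n$ be a set with $n$ elements. We
take all these sets to be pairwise disjoint and call their union $\Omega$. Define
\[
Y_n=\{\,x\cup P_n\mid x\in\widehat{G_n}\,\},\qquad Z=\bigcup_{n\geqslant1}Y_n ,
\]
and give $Z$ the Hamming metric. Then $Y_n$ is an isometric copy of
$\widehat{G_n}$, and $d(Y_n,Y_m)\geqslant n+m$ for $n\neq m$. So
Proposition~\ref{prop:balls} gives the following for balls in $Z$:
\begin{equation}\label{eq:star}
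\begin{gathered}
\text{if $z\in Y_n$ and $R\leqslant n$, then $B(z,R)$ lies in $Y_n$,}\\
\text{has at most $5^R$ points, and contains no cycle.}
\end{gathered}
\tag{$*$}
\end{equation}

\begin{proposition}\label{prop:embed}
The space $Z$ is uniformly discrete, has bounded geometry, and coarsely embeds into
a Hilbert space.
\end{proposition}

\begin{proof}
Distances are integers. A ball of radius $R$ either lies in the finite set
$Y_1\cup\dots\cup Y_R$ or is centred in some $Y_n$ with $n>R$. In the second case
it has at most $5^R$ points by \eqref{eq:star}. Finally, let
$f(x)\in\ell^2(\Omega)$ be the characteristic function of $x$. Then
$\|f(x)-f(y)\|^2=d(x,y)$.
\end{proof}

\begin{proposition}\label{prop:notA}
The space $Z$ fails property A.
\end{proposition}

\begin{proof}
Suppose that $S$ and $(A_x)$ satisfy Definition~\ref{def:A} with $R=1$ and
$\varepsilon=2$. We may take $S$ to be an integer. Fix $n\geqslant S$. In the sums
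below, $x$ runs over the vertices and $xy$ over the unoriented edges of $Y_n$.

For $\alpha=(z,j)\in Z\times\N$, put $U_\alpha=\{x\in Y_n\mid \alpha\in A_x\}$.
Then $U_\alpha\subseteq B(z,S)$, and $z\in Y_n$ unless $U_\alpha$ is empty. By
\eqref{eq:star}, the set $U_\alpha$ spans a forest, so at most $|U_\alpha|$ edges
have both ends in it. Summing over $\alpha$ gives
\[
\sum_{xy}|A_x\cap A_y|\leqslant\sum_x|A_x| .
\]
On the other hand, every edge $xy$ satisfies
\[
|A_x|+|A_y|=2\,|A_x\cap A_y|+|A_x\bigtriangleup A_y|<4\,|A_x\cap A_y| .
\]
Since $Y_n$ is $4$-regular, summing over the edges gives
$4\sum_x|A_x|<4\sum_{xy}|A_x\cap A_y|$, a contradiction.
\end{proof}

The two propositions prove Theorem~\ref{thm:main}.

\subsection{The box space}
To obtain Theorem~\ref{thm:box}, we identify the graphs just constructed.

\begin{lemma}\label{lem:identify}
For $n\geqslant1$, the graph $X_n$ is isomorphic to $G_n$, with the identity element
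corresponding to the base vertex.
\end{lemma}

\begin{proof}
The case $n=1$ holds because $\F_2/\Gamma_1=(\Z/2)^2$. Suppose that $X_n=G_n=G$.
Read $w\in\F_2$ as a walk in $G$ from $o$ to the image $\bar w$ of $w$, and let
$c(w)$ be the set of edges that it crosses an odd number of times. This set is
unaffected by cancellation in $w$, and $\partial c(w)=o+\bar w$. Thus $c$ maps $\F_2$
to $\widehat G$, with $p(c(w))=\bar w$. Moreover,
\[
c(uw)=c(u)+c(w)\qquad\text{for } u\in\Gamma_n .
\]

The group $\Gamma_n=\pi_1(G,o)$ is free on the closed walks determined by the edges
outside a spanning tree, and $c$ sends these to a basis of the $\Z/2$-vector space
$\ker\partial$. So $c$ maps $\Gamma_n$ onto $\ker\partial$, and its kernel is the
subgroup $\Gamma_{n+1}$ generated by squares. Consequently $c$ maps each coset
$\Gamma_nw$ onto $c(w)+\ker\partial=p^{-1}(\bar w)$, and it induces a bijection
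$\F_2/\Gamma_{n+1}\to\widehat G$ taking the identity to $\emptyset$.

As $s$ runs through $a^{\pm1},b^{\pm1}$, the set $c(ws)$ runs through the sets
$c(w)+e$ with $e$ an edge at $\bar w$. By Lemma~\ref{lem:regular}, these are the four
neighbours of $c(w)$. The bijection is therefore an isomorphism of graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
By Lemma~\ref{lem:identify}, we may identify $X_{n+1}$ with $Y_n$. As a set, $X$ is then
$Z$ together with the five points of $X_0\sqcup X_1$. Fix $R$. If $n$ is large enough,
Proposition~\ref{prop:balls}(i) shows that the balls of radius $R$ centred in $Y_n$ are
the same in $(X,\rho)$ as in $(Z,d)$. Hence the proof of Proposition~\ref{prop:notA},
with $n$ chosen large, applies unchanged to $(X,\rho)$.

Extend the map $f$ of Proposition~\ref{prop:embed} by zero to the five extra points, and
note that $\|f(x)\|^2\geqslant n$ for $x\in Y_n$. For each $R$, the conditions
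$\rho(x,y)\leqslant R$ and $\|f(x)-f(y)\|^2\leqslant R$ are equivalent as soon as $x$ or
$y$ lies in some $Y_n$ with $n$ large. This excludes only finitely many pairs. So along
any sequence of pairs, $\rho(x_i,y_i)$ has a bounded subsequence if and only if
$\|f(x_i)-f(y_i)\|$ has one. Thus $f$ is a coarse embedding.
\end{proof}

\section{Metric context}\label{sec:context}

\subsection{Walls}
For an edge $e$ of $G$, the wall attached to $e$ in \cite{AGS} consists of the edges of
$\widehat G$ that join some $x$ to $x+e$. Its half-spaces are $\{x\mid e\in x\}$ and
$\{x\mid e\notin x\}$. Proposition~\ref{prop:balls}(i) therefore recovers the agreement of
the wall and path metrics below the girth \cite[Proposition 3.11]{AGS}. That $Z$ can be
found inside a cube is not in itself new: Manuilov \cite{Manuilov} deduces from
\cite{Ostrovskii} that Nowak's space has a subspace of bounded geometry without property A.

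\subsection{Distortion}
The same description shortens Ostrovskii's bi-Lipschitz estimate \cite{Ostrovskii}. Let $G$
be connected, with diameter $D$ and girth $g$, and let $x,y\in\widehat G$. Since
$\partial(x+y)=p(x)+p(y)$, the set $x+y$ is an edge-disjoint union of a (possibly trivial)
path from $p(x)$ to $p(y)$ and at most $d(x,y)/g$ cycles. For each cycle, walk to it from
$p(x)$ by a shortest route, go round it, and return the same way. Then follow the path.
Adding the edges of this walk to $x$ one at a time leads to $y$ inside $\widehat G$. So the
path metric $\rho$ of $\widehat G$ satisfies
\[
d\leqslant\rho\leqslant\Bigl(1+\frac{2D}{g}\Bigr)\,d ,
\]
and $(\widehat G,\rho)$ embeds into $\ell^1$ with distortion at most $1+2D/g$.

\end{document}
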